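\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Weak comparison in narrow strips]{A short proof of the weak comparison principle in narrow strips for degenerate $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak comparison principle of Farina, Montoro and Sciunzi for $-\Delta_p u=f(u)$ in narrow unbounded strips. A Hardy-type inequality, obtained by testing the equation twice, replaces the weighted Sobolev theory. The argument works for every $p>2$ and needs no summability of the inverse of the gradient. We then deduce the monotonicity of positive solutions in half-spaces.
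\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

We study weak solutions of class $C^1$ of the equation
\begin{equation}\label{eq}
-\Delta_p u=-\dv(|\nabla u|^{p-2}\nabla u)=f(u),\qquad p>2,
\end{equation}
in the half-space $\R^N_+=\{y>0\}$ and in the strips $\Sigma_{(\lambda,\beta)}=\R^{N-1}\times(\lambda,\beta)$. Here $N\geq2$, and points are written $x=(x',y)$ with $y=x_N$.

In a half-space, the moving plane method relies on a comparison principle in narrow strips. For $p=2$ see \cite{BCN,Dan}, and for $1<p<2$ see \cite{FMS1}. When $p>2$ the natural energy carries the weight $|\nabla u|^{p-2}$, which vanishes at critical points. This case was first treated by Farina, Montoro and Sciunzi \cite{FMS2}, whose main theorem we prove again here. We call $f$ \emph{of power type} if:

\begin{itemize}
\item[$(f_1)$] $f\in C^1([0,\infty))$, and there is $q>p-1$ such that, for each $M>0$ and suitable $a,A>0$ depending on $M$,
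\[
a s^q\le f(s)\le A s^q,\qquad |f'(s)|\le A s^{q-1}\qquad\text{for }0\le s\le M.
\]
\end{itemize}

\begin{theorem}\label{thm:wcp}
Let $p>2$ and $M,\delta>0$. Set $\Sigma=\Sigma_{(\lambda,\beta)}$ and $\Sigma^\delta=\Sigma_{(\lambda-\delta,\beta+\delta)}$. Let $u\in C^1(\Sigma)\cap C(\overline\Sigma)$, with $\nabla u$ bounded, and $v\in C^1(\Sigma^\delta)$ satisfy
\[
\begin{cases}
-\Delta_pu=f(u),\quad 0\le u\le M&\text{in }\Sigma,\\
-\Delta_pv=f(v),\quad 0<v\le M&\text{in }\Sigma^\delta,\\
u\le v&\text{on }\partial\Sigma.
\end{cases}
\]
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $f$ satisfies $(f_1)$;
\item[(b)] $f$ is locally Lipschitz, $f(s)>0$ for $s>0$, and $v\ge\underline v>0$ in $\Sigma^\delta$.
\end{itemize}
There is $d_0>0$, depending only on $N,p,f,M,\delta$ and, in case {\rm(b)}, on $\underline v$, such that
\[
u\le v\quad\text{in }\Sigma\qquad\text{whenever}\quad 0<\beta-\lambda<d_0 .
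\]
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{FMS2}. In case (a) that theorem also requires $p<3$, some further conditions on $f$, and a quantitative bound on singular integrals of $|\nabla v|^{-\tau}$. None of these is needed here.

The proof in \cite{FMS2} starts from the weighted Poincar\'e inequality of Damascelli and Sciunzi \cite{DS1}, which comes from the summability of $1/|\nabla v|$ and from potential estimates. It follows the blow-up of the Poincar\'e constant as $v\to0$, covers the strip with cubes, splits these according to the size of $u$, and ends with an iteration. The later paper \cite{FMS3} obtains monotonicity for all $p>2$. It compares solutions only where they stay away from zero, again through the weighted Poincar\'e inequality and the covering. Negative powers of the gradient also underlie the recent work \cite{Le} on the case $p<2$.

We use instead the inequality
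\begin{equation}\label{intro:hardy}
\int_\Sigma\frac{f(v)}{v}\,z^2\ \le\ C\,(\beta-\lambda)\,\sup_\Sigma\frac{|\nabla v|}{v}\ \int_\Sigma|\nabla v|^{p-2}|\nabla z|^2
\end{equation}
for functions $z$ vanishing on $\partial\Sigma$. Its constant does not deteriorate where $v$ is small, so it can be applied once, in the whole strip. The only deep results entering the proof of Theorem \ref{thm:wcp} are the Harnack inequality and the interior gradient estimate.

The ingredients of \eqref{intro:hardy} are classical: the Picone test function $z^2/v$ (see \cite{AH}) and the difference quotient estimate for $|\nabla v|^{p/2}$ (see \cite{BI}). We have not seen them combined in this way. From \cite{FMS2} we keep two ideas: bounding $|\nabla v|/v$ by the Harnack inequality, and testing with a high power of $(u-v)^+$.

As an application we recover \cite[Theorem 1.2]{FMS2}, in the range $p>2$ reached in \cite{FMS3}.

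\begin{theorem}\label{thm:mon}
Let $p>2$ and assume $(f_1)$. Let $u\in C^1(\overline{\R^N_+})$ be a positive solution of \eqref{eq} in $\R^N_+$, with $u=0$ on $\partial\R^N_+$ and $\nabla u$ bounded. Then
\[
\frac{\partial u}{\partial y}>0\quad\text{in }\overline{\R^N_+},
\]
and $u\in C^2(\overline{\R^N_+})$. If $N<p+1$, then $u$ is unbounded.
\end{theorem}

The last assertion covers the one-dimensional symmetry of bounded solutions stated in \cite{FMS2} for $N=3$, since it shows that no such solution exists.

In Theorem \ref{thm:wcp} the margin $\delta$ is part of the data. In \cite[Corollary 6.1]{FMS2} the comparison principle is also invoked with a margin that shrinks together with the strip. Neither of the proofs above needs this uniformity, but it holds as well.

\begin{proposition}\label{pr:unif}
Let $0<\theta\le1$. Theorem \ref{thm:wcp} remains true for $\delta=\theta(\beta-\lambda)$, with $d_0$ depending on $\theta$ in place of $\delta$.
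\end{proposition}

Section \ref{s:scheme} outlines the arguments, and Section \ref{s:known} lists the results that we quote. The whole proof of Theorem \ref{thm:wcp} is in Sections \ref{s:prel}--\ref{s:wcp}. Theorem \ref{thm:mon} and Proposition \ref{pr:unif} are proved, independently of each other, in Sections \ref{s:mon} and \ref{s:unif}.

\section{Outline of the proofs}\label{s:scheme}

\begin{itemize}
\item[(i)] Put $w=(u-v)^+$. The difference $f(u)-f(v)$ is at most a multiple of $(f(v)/v+w^{p-2})\,w$. In the energy estimate for $w$, the second term is absorbed by the ordinary Poincar\'e inequality on vertical segments, and the first by \eqref{intro:hardy}.

\item[(ii)] Testing the equation with $z^2/v$ reduces \eqref{intro:hardy} to an estimate of the $L^2$ norm of $|\nabla v|^{p/2}z/v$. This function vanishes on $\partial\Sigma$, so the ordinary Poincar\'e inequality applies to it too. Its vertical derivative is controlled by comparing $v$ with its own translates.

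\item[(iii)] Integrals over the strip are made finite by the factor $e^{-\eps|x'|}$. If the power of $w$ in the test function is large, the resulting error disappears as $\eps\to0$.

\item[(iv)] For Theorem \ref{thm:mon}, the plane starts moving because $u$ is increasing near the boundary. It cannot stop, by compactness and Theorem \ref{thm:wcp}.
\end{itemize}

\section{Some known results}\label{s:known}

For $\xi,\xi'\in\R^N$ we have the elementary inequalities
\begin{equation}\label{vec}
\begin{split}
(|\xi|^{p-2}\xi-|\xi'|^{p-2}\xi')\cdot(\xi-\xi')&\ge c_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
\big||\xi|^{p-2}\xi-|\xi'|^{p-2}\xi'\big|&\le C_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{split}
\end{equation}
We also need the standard local estimates; see \cite{Tr} for (i), \cite{Di,To} for (ii), and \cite[Chapter 3]{MZ} for (iii).

\begin{theorem}\label{thm:local}
Let $V\in C^1(B_2)$ solve $-\Delta_pV=c(x)|V|^{p-2}V$ with $|c|\le K$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $N,p,K$, such that:
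\begin{itemize}
\item[(i)] $\sup_{B_1}V\le C\inf_{B_1}V$ if $V>0$;
\item[(ii)] $\|V\|_{C^{1,\alpha}(B_1)}\le C\sup_{B_2}|V|$;
\item[(iii)] $\sup_{B_1}|V|\le C_s\big(\int_{B_2}|V|^s\big)^{1/s}$ for every $s>0$, where $C_s=C_s(N,p,K,s)$.
\end{itemize}
\end{theorem}

By Schauder theory, a $C^1$ solution of \eqref{eq} with $f$ locally Lipschitz is of class $C^2$ where its gradient does not vanish. The next theorem, due to Damascelli and Sciunzi \cite{DS2}, is used only in Section \ref{s:mon}, as is (iii) above.

\begin{theorem}\label{thm:strong}
Let $p>2$ and let $f$ be locally Lipschitz, with $f(s)>0$ for $s>0$. Let $u,v$ be positive $C^1$ solutions of \eqref{eq} in a connected open set. If $u\le v$, then $u<v$ or $u\equiv v$. If $u_y\ge0$, then $u_y>0$ or $u_y\equiv0$.
\end{theorem}

\section{Preliminary estimates}\label{s:prel}

The two cases of Theorem \ref{thm:wcp} are treated together. Let $I=(0,M]$ in case (a) and $I=[\underline v,M]$ in case (b). Then $v$ takes values in $I$, and so does $u$ on the set $\{u>v\}$. In both cases there is $K\ge1$, depending only on $p$, $f$ and $I$, with
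\begin{equation}\label{F}
0<f(s)\le Ks^{p-1}\quad\text{in }I,\qquad s|f'(s)|\le Kf(s)\quad\text{a.e. in }I.
\end{equation}
Nothing else about $f$ is used in the proof. Unless stated otherwise, $C$ denotes a constant depending only on $N,p,K$.

\begin{lemma}\label{le:f}
If $s,t\in I$ and $s<t$, then
\[
|f(t)-f(s)|\le C\Big(\frac{f(s)}s+(t-s)^{p-2}\Big)(t-s).
\]
\end{lemma}

\begin{proof}
By \eqref{F} the function $f(r)r^{-K}$ is nonincreasing. So if $t\le2s$, we have $|f'|\le K2^Kf(s)/s$ a.e. in $[s,t]$. If $t>2s$, then $|f(t)-f(s)|\le Kt^{p-1}\le K2^{p-1}(t-s)^{p-1}$.
\end{proof}

\begin{lemma}\label{le:grad}
Let $v$ solve \eqref{eq} in $B_r(x)$, $r\le1$, with values in $I$. Then $|\nabla v(x)|\le Cv(x)/r$.
\end{lemma}

\begin{proof}
The function $V(\xi)=v(x+r\xi/4)/v(x)$ satisfies $V(0)=1$ and $0\le-\Delta_pV\le KV^{p-1}$ in $B_4$. Theorem \ref{thm:local}(i) gives $V\le C$ in $B_2$, and then (ii) gives $|\nabla V(0)|\le C$.
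\end{proof}

The following Caccioppoli inequality will serve twice: for $v$ and a translate of $v$, and then for $u$ and $v$.

\begin{lemma}\label{le:cacc}
Let $u_1,u_2\in C^1(\Omega)\cap W^{1,\infty}(\Omega)$ solve \eqref{eq} in an open set $\Omega$. Put $w=(u_1-u_2)^+$ and $\rho=(|\nabla u_1|+|\nabla u_2|)^{p-2}$. If $k\ge1$, $\varphi\in W^{1,2}(\Omega)$ and $w^{2k-1}\varphi^2\in W^{1,1}_0(\Omega)$, then
\[
\int_\Omega\rho\,w^{2k-2}|\nabla w|^2\varphi^2\le C\int_\Omega\rho\,w^{2k}|\nabla\varphi|^2+C\int_\Omega|f(u_1)-f(u_2)|\,w^{2k-1}\varphi^2 .
\]
\end{lemma}

\begin{proof}
Since $\nabla u_i$ and $f(u_i)$ are bounded, both equations can be tested with $w^{2k-1}\varphi^2$. Subtracting and using \eqref{vec}, we find
\[
c_p\int\rho\,w^{2k-2}|\nabla w|^2\varphi^2\le2C_p\int\rho\,w^{2k-1}|\nabla w||\varphi||\nabla\varphi|+\int|f(u_1)-f(u_2)|\,w^{2k-1}\varphi^2 .
\]
Young's inequality completes the proof.
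\end{proof}

\section{A weighted Hardy-type inequality}\label{s:hardy}

Let $v\in C^1(\Sigma)$ solve \eqref{eq} in a strip $\Sigma$ of width $d$, with values in $I$. Write $g=|\nabla v|$ and
\[
P(z)=\int_\Sigma\frac{f(v)}{v}\,z^2,\qquad Q(z)=\int_\Sigma\frac{g^p}{v^2}\,z^2,\qquad E(z)=\int_\Sigma g^{p-2}|\nabla z|^2 .
\]

\begin{proposition}\label{pr:hardy}
Let $z$ be Lipschitz with compact support in $\Sigma$. Then $Q(z)\le4E(z)$. If $g\le Lv$ on the support of $z$, then
\[
P(z)\le C\,L\,d\,E(z).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Testing with $z^2/v$.} The equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{picone}
P+Q=2\int_\Sigma g^{p-2}\,\frac zv\,\nabla v\cdot\nabla z\le2\sqrt{QE}.
\end{equation}
Hence $Q\le4E$ and $P\le E$. By \eqref{picone}, it remains to show that $Q\le CL^2d^2E$.

\smallskip
\emph{Step 2: Comparing $v$ with its translates.} Let $\zeta=z/v$ and $\Phi=g^{p/2}\zeta$, both extended by zero, so that $Q=\|\Phi\|_2^2$. Take $h=d/n$ with $n$ a large integer. For a function $\psi$, write $\psi_h=\psi(\cdot+he_N)$ and $D_h\psi=(\psi_h-\psi)/h$. For $x\in\Sigma$ we have $\Phi(x+de_N)=0$, so $\Phi(x)=-h\sum_{j=0}^{n-1}D_h\Phi(x+jhe_N)$. Therefore
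\begin{equation}\label{poinc}
Q\le d^2\|D_h\Phi\|_2^2\le2d^2\int|D_h(g^{p/2})|^2\zeta^2+2d^2\int g_h^p\,|D_h\zeta|^2 .
\end{equation}
With $\rho=(g+g_h)^{p-2}$, the mean value theorem gives $|D_h(g^{p/2})|^2\le\frac{p^2}4\rho\,|\nabla D_hv|^2$. Apply Lemma \ref{le:cacc}, with $k=1$ and $\varphi=\zeta$, to the pairs $(v_h,v)$ and $(v,v_h)$ in a neighborhood of the support of $z$. Adding the results and dividing by $h^2$, we get
\[
\int\rho\,|\nabla D_hv|^2\zeta^2\le C\int\rho\,|D_hv|^2|\nabla\zeta|^2+C\int|D_h(f(v))|\,|D_hv|\,\zeta^2 .
\]
Now let $h\to0$. Locally uniformly, $g_h\to g$, $D_hv\to v_y$, and, by \eqref{F},
\[
|D_h(f(v))|\le\big(Kf(v)/v+o(1)\big)|D_hv|.
\]
Also $D_h\zeta\to\zeta_y$ boundedly and a.e. Thus \eqref{poinc} becomes
\[
Q\le Cd^2\int_\Sigma\Big(g^p|\nabla\zeta|^2+\frac{f(v)}v\,g^2\zeta^2\Big).
\]
Finally, $|\nabla\zeta|\le|\nabla z|/v+g|z|/v^2$ and $g\le Lv$ on the support of $z$. Together with Step 1, this yields
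\[
Q\le CL^2d^2(E+Q+P)\le CL^2d^2E.\qedhere
\]
\end{proof}

\section{The weak comparison principle: proof of Theorem \ref{thm:wcp}}\label{s:wcp}

We may assume $d=\beta-\lambda\le1$. By Lemma \ref{le:grad}, $|\nabla v|\le Lv$ in $\Sigma$ with $L=C/\min\{\delta,1\}$. So $\nabla v$ is bounded in $\Sigma$, and Proposition \ref{pr:hardy} gives
\begin{equation}\label{mu}
P(z)\le\mu E(z)\qquad\text{for all Lipschitz $z$ with compact support in }\Sigma,
\end{equation}
with $\mu=CLd$. It suffices to prove that \eqref{mu} implies $u\le v$ as soon as $\mu$ and $d$ are below a threshold depending only on $N,p,K$.

\smallskip
\emph{Step 1: The energy inequality.} Fix $k=Np$. For $\eps>0$ set
\[
w=(u-v)^+,\qquad\rho=(|\nabla u|+|\nabla v|)^{p-2},\qquad\varphi=e^{-\eps|x'|},\qquad z=w^k\varphi,
\]
and consider the finite quantities
\[
X=\int_\Sigma\rho\,w^{2k-2}|\nabla w|^2\varphi^2,\qquad Y=\eps^2\int_\Sigma\rho\,w^{2k}\varphi^2,\qquad Z=\int_\Sigma w^{2k+p-2}\varphi^2 .
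\]
The function $w$ is bounded, Lipschitz and zero on $\partial\Sigma$, so $w^{2k-1}\varphi^2\in W^{1,1}_0(\Sigma)$. Since $|\nabla\varphi|=\eps\varphi$, Lemmas \ref{le:cacc} and \ref{le:f} give
\begin{equation}\label{energy}
X\le C\big(Y+P(z)+Z\big).
\end{equation}

\emph{Step 2: Absorbing $P(z)$ and $Z$.} The functions $(z-1/j)^+$ have compact support in $\Sigma$. Applying \eqref{mu} to them and letting $j\to\infty$, we obtain
\[
P(z)\le\mu E(z)\le C\mu(X+Y).
\]
Next apply the $L^p$ Poincar\'e inequality on each vertical segment to $w^{(2k+p-2)/p}$. As $\varphi$ does not depend on $y$ and $|w_y|^{p-2}\le\rho$,
\[
Z\le Cd^p\int_\Sigma w^{2k-2}|w_y|^p\varphi^2\le Cd^pX.
\]
For $\mu$ and $d$ small, \eqref{energy} therefore gives $X\le CY$, and hence $Z\le CY$. This fixes $d_0$.

\smallskip
\emph{Step 3: Letting $\eps\to0$.} From now on constants may depend on $\sup\rho$, but not on $\eps$. By Step 2 and Young's inequality,
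\[
Z\le C'\eps^2\int_\Sigma w^{2k}\varphi^2\le\frac12Z+C''\eps^{2+\frac{4k}{p-2}}\int_\Sigma\varphi^2 .
\]
The last integral is a constant times $\eps^{1-N}$, and $4k/(p-2)>N$. Thus $Z\to0$ as $\eps\to0$. Since $\varphi$ increases to $1$, we conclude that $w\equiv0$. \qed

\section{Monotonicity: proof of Theorem \ref{thm:mon}}\label{s:mon}

We follow the moving plane scheme of \cite{FMS1,FMS3}. The lemma below is a scale-invariant form of \cite[Theorem 3.1]{FMS3}. Its proof uses the classical Carleson estimate in place of the boundary Harnack inequality.

\begin{lemma}\label{le:bdry}
There is $\vartheta=\vartheta(N,p)>0$ with the following property. Let $U\in C^1(\overline{\R^N_+})$ be positive in $\R^N_+$ and zero on $\partial\R^N_+$, and let $0\le-\Delta_pU\le R^{-p}U^{p-1}$ in $B_{4R}\cap\R^N_+$. Then $U_y(0,y)>0$ for $0\le y\le\vartheta R$.
\end{lemma}

\begin{proof}
Rescale so that $R=1$ and $U(e_N)=1$. Harnack's inequality along a chain of balls gives $U\le Cy^{-\gamma}$ in $B_3\cap\R^N_+$, for some $\gamma=\gamma(N,p)>0$. The odd extension of $U$ satisfies $|\Delta_pU|\le|U|^{p-1}$ in $B_4$, and $\int_{B_3}|U|^{1/(2\gamma)}\le C$. Parts (iii) and (ii) of Theorem \ref{thm:local} then give $\|U\|_{C^{1,\alpha}(B_1)}\le C$.

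On the other hand, $U\ge c>0$ in $B_{1/2}(e_N)$ by Harnack's inequality. So in the annulus $\{1/2<|x-e_N|<1\}$, $U$ lies above the radial $p$-harmonic function equal to $c$ on the inner sphere and to $0$ on the outer one. It follows that $U_y(0)\ge c'(N,p)>0$, and the H\"older bound on $U_y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Since $\nabla u$ is bounded, $u$ and $f(u)/u^{p-1}$ are bounded in each strip $\Sigma_{(0,\lambda)}$. Lemma \ref{le:bdry}, applied at every boundary point with the same small $R$, shows that $u_y>0$ for $0\le y\le\vartheta R$. Writing $u_\lambda(x',y)=u(x',2\lambda-y)$, we thus have
\[
\Lambda:=\sup\{\lambda>0:\ u\le u_{\lambda'}\text{ in }\Sigma_{(0,\lambda')}\text{ for all }0<\lambda'\le\lambda\}>0 .
\]

Suppose that $\Lambda<\infty$. Then $u\le u_\Lambda$ in $\Sigma_{(0,\Lambda)}$, while $u\le u_{\lambda_n}$ fails in $\Sigma_{(0,\lambda_n)}$ for some sequence $\lambda_n\downarrow\Lambda$. Let $d_0$ be given by Theorem \ref{thm:wcp} for $\delta=\Lambda/2$ and $M=\sup_{\Sigma_{(0,4\Lambda)}}u$, and fix $0<d<\min\{d_0,\Lambda/2\}$. For large $n$ the theorem is available for $u$ and $u_{\lambda_n}$ in $\Sigma_{(\Lambda-d,\lambda_n)}$. Consequently the failure must already occur below that strip: there are points with
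\[
u(x_n',y_n)>u_{\lambda_n}(x_n',y_n),\qquad0<y_n\le\Lambda-d .
\]

Put $c_n=u(x_n',\Lambda)$ and $U_n(x',y)=u(x'+x_n',y)/c_n$. By Harnack's inequality, the $U_n$ are locally bounded above and away from zero in $\R^N_+$, uniformly in $n$. The upper bound extends to the boundary because $U_n\le(U_n)_\Lambda$ in $\Sigma_{(0,\Lambda)}$. By odd reflection and Theorem \ref{thm:local}(ii), along a subsequence we have
\[
U_n\to U\ \text{ in }C^1_{loc}(\overline{\R^N_+}),\qquad c_n\to c\ge0,\qquad y_n\to\bar y\le\Lambda-d .
\]
The limit $U$ is positive in $\R^N_+$ and zero on the boundary. Moreover $U\le U_\Lambda$ in $\Sigma_{(0,\Lambda)}$ and $U(0,\bar y)=U(0,2\Lambda-\bar y)$, which forces $\bar y>0$.

If $c=0$, then $U$ is $p$-harmonic, because $q>p-1$. Lemma \ref{le:bdry} then applies for every $R$, so $U(0,\cdot)$ is strictly increasing, a contradiction. If $c>0$, then $cU$ and $cU_\Lambda$ are ordered solutions of \eqref{eq} in $\Sigma_{(0,\Lambda)}$ that touch at an interior point. By Theorem \ref{thm:strong} they coincide, which is false near $y=0$.

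Hence $\Lambda=\infty$ and $u_y\ge0$. Theorem \ref{thm:strong} gives $u_y>0$. The gradient then vanishes nowhere, and Schauder theory, applied to the odd extension, gives $u\in C^2(\overline{\R^N_+})$.

Finally, let $u$ be bounded. By Theorem \ref{thm:local}(ii), $W(x')=\lim_{y\to\infty}u(x',y)$ is a positive $C^1$ solution of \eqref{eq} in $\R^{N-1}$. Let $\psi\ge0$ be a cut-off function equal to $1$ in $B_R$, supported in $B_{2R}$, with $|\nabla\psi|\le2/R$. Testing with $\psi^pW^{1-p}$ and using Young's inequality, we get
\[
\int_{B_R}f(W)W^{1-p}\le\int|\nabla\psi|^p\le CR^{N-1-p}.
\]
Since $f(W)>0$, this is impossible for large $R$ when $N<p+1$.
\end{proof}

\section{Shrinking margins: proof of Proposition \ref{pr:unif}}\label{s:unif}

By Section \ref{s:wcp}, we only need \eqref{mu} with $\mu\to0$ as $d\to0$. We apply Proposition \ref{pr:hardy} where $|\nabla v|/v$ is small, and the bound $Q\le4E$ elsewhere. The cut-off between the two regions is controlled by a Hessian inequality of the kind found in \cite{HS,Sa}, which we derive. Constants may now depend also on $\theta$.

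Rescale $\Sigma$ to width $1$. This replaces $f$ by $d^pf$ and leaves the quotient $P/E$ unchanged. Define $\eta$ by $\eta^{p+1}=Kd^p$, and assume $\eta\le1$. Then \eqref{F} still holds, and $f(v)\le\eta^{p+1}v^{p-1}$. Put $t=|\nabla v|/v$, so that $t\le C$ in $\Sigma$ by Lemma \ref{le:grad}. Given $z$ as in \eqref{mu}, put $\zeta=v^{(p-2)/2}z$. Then
\begin{equation}\label{zeta}
\int_\Sigma\big(t^{p-2}|\nabla\zeta|^2+t^p\zeta^2\big)\le C\big(E(z)+Q(z)\big)\le CE(z).
\end{equation}
Fix $m\in[p-2,p-1)$ with $\frac m{p-1}>\frac{N-2}{N-1}$.

\smallskip
\emph{Step 1: An estimate for $\nabla t$.} We claim that
\begin{equation}\label{kato}
\int_{\{t>\eta\}}t^{m-2}|\nabla t|^2\zeta^2\le CE(z).
\end{equation}
In $\{t>0\}$, where $v$ is $C^2$, write $\nabla\log v=t\nu$ and
\[
H=\dv\nu,\qquad b=(\nu\cdot\nabla)\nu,\qquad\sigma=\nu\cdot\nabla t/t,\qquad B=b-H\nu .
\]
Since $t\nu$ is a gradient, $\nabla t=t(b+\sigma\nu)$, with $b\perp\nu$. The equation reads
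\[
-\dv(t^{p-1}\nu)=(p-1)t^p+f(v)v^{1-p},
\]
and therefore
\begin{equation}\label{Hs}
|H+(p-1)\sigma|\le pt\qquad\text{in }\{t>\eta\}.
\end{equation}
Mollifying $\nu$ shows that $\dv B=\tr((D\nu)^2)-H^2$ in the sense of distributions. Here $D\nu=t^{-1}\Pi D^2\log v$, where $\Pi$ is the orthogonal projection onto $\nu^\perp$. Hence
\[
\tr((D\nu)^2)=t^{-2}|\Pi(D^2\log v)\Pi|^2\ge\frac{H^2}{N-1}.
\]
Let $\phi=(t^m-\eta^m)^+$. In $\{t>\eta\}$, by \eqref{Hs} and the choice of $m$,
\[
B\cdot\nabla\phi+\phi\dv B\ge t^m\Big(m|b|^2-mH\sigma-\frac{N-2}{N-1}H^2\Big)\ge t^m\big(c|B|^2-Ct^2\big)
\]
with $c=c(N,p)>0$. The function $\phi\zeta^2$ is Lipschitz with compact support in $\{t>0\}$, so
\[
\int(B\cdot\nabla\phi+\phi\dv B)\,\zeta^2=-2\int\phi\,\zeta\,B\cdot\nabla\zeta .
\]
Young's inequality, the bounds $t\le C$ and $m\ge p-2$, and \eqref{zeta} now give
\[
\int_{\{t>\eta\}}t^m\big(|B|^2+t^2\big)\zeta^2\le C\int_\Sigma\big(t^m|\nabla\zeta|^2+t^{m+2}\zeta^2\big)\le CE(z).
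\]
By \eqref{Hs} we have $|\nabla t|^2\le Ct^2(|B|^2+t^2)$ in $\{t>\eta\}$, and \eqref{kato} follows.

\smallskip
\emph{Step 2: Conclusion.} Let $\chi=\min\{1,(2-t/\eta)^+\}$, a locally Lipschitz function in $\Sigma$. By \eqref{kato},
\[
E(\chi z)\le2E(z)+2\eta^{-2}\int_{\{\eta<t<2\eta\}}t^{p-2}|\nabla t|^2\zeta^2\le C\eta^{p-2-m}E(z).
\]
Proposition \ref{pr:hardy} applies to $\chi z$ with $L=2\eta$. In $\{t>\eta\}$ we have $f(v)/v\le\eta\,|\nabla v|^p/v^2$. Therefore
\[
P(z)\le P(\chi z)+\eta\,Q(z)\le C\big(\eta^{p-1-m}+\eta\big)E(z).
\]
Since $m<p-1$, the constant tends to zero with $d$. \qed

\end{document}
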